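# Patient Q-learning earns the commitment payoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study what an ordinary $\varepsilon$-greedy Q-learning algorithm earns against other algorithms. Its exploration rate is small, its discount factor is close to one, and the states it observes keep recurring. I show that from every initial table it earns approximately as much as it could by committing to the best stationary policy, or more, provided that the value of this commitment does not depend on the rivals' initial condition. The rivals may themselves be learning. Against a forward-looking Q-learner with enough memory, it therefore obtains nearly the highest payoff that leaves the rival its minmax value. In the standard logit duopoly with one period of memory, the long-run collusion index exceeds $0.72$. In a homogeneous Bertrand market with any number of Q-learners, suitably ordered parameters give nearly the profit of the price just below the monopoly price.

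## 1 Introduction

Most of what is known about pricing by Q-learning comes from simulations. The convergence theory of the algorithm assumes a Markov environment, and a rival that learns violates this assumption. Conjeaud (2023) lets two firms choose the exploration rates of their Q-learners and solves the cases in which one rate is zero. His paper closes by asking how Q-learning fares against other kinds of algorithms, since this determines whether firms would adopt it.

This paper answers the question for patient Q-learners. The benchmark is a Stackelberg leader who knows the game and the rival's algorithm, commits to a rule mapping observed states to actions, and lets the rival adapt. The Q-learner knows none of this and revises its table every period. Theorem 1 shows that it nevertheless matches the leader's long-run payoff, up to an explicit error. No Markov property of the observed state is needed.

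The reason is that, for a discount factor $\gamma$ near one, $(1-\gamma)\max Q$ acts as a slowly moving aspiration. A policy that earns more than the aspiration has rising Q-values. Unused actions fall behind, so the policy stays in place for an extremely long time, which lets the rival adapt to it. A falling aspiration, by contrast, flattens the table, and a short run of explorations can then install any policy. Such runs are rare, but a good policy lasts much longer than it takes to find one.

I then apply the theorem to collusion. Theorem 2 shows that a patient Q-learner extracts the whole surplus from a forward-looking one. Proposition 4 treats the duopoly of Calvano et al. (2020), Corollary 1 bounds equilibrium payoffs when firms choose their parameters, and Theorem 3 covers any number of firms. These applications require one algorithm to be much more patient, and to explore much less, than its rivals.

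Section 2 discusses earlier work and Section 3 sets up the model. Section 4 gives the main theorem and the steps of its proof. Section 5 contains the applications and Section 6 the conclusion. Detailed proofs are in the appendices.

## 2 Related literature

Calvano et al. (2020) document supra-competitive pricing by Q-learners with memory. Asker et al. (2022) and Banchio and Mantegazza (2022) trace memoryless collusion to the fact that only the action played is updated. The same fact drives my proof. Dolgopolov (2024) and Xu and Zhao (2026) show that memoryless learners end up competing when exploration vanishes at a fixed discount factor. I take the limits in the opposite order.

Among rigorous results with memory, Bertrand et al. (2025) prove cooperation in the prisoner's dilemma under self-play and suitable initial tables. Liu, Xu and Zhao (2026) give conditions under which cooperation has positive limiting frequency in that game. Wang and Wu (2026) obtain collusion in Cournot games for a different algorithm, based on belief testing. The results below give payoff guarantees for ordinary Q-learning in general games and from all initial tables.

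That a committed player can lead a learner is well known. See Littman and Stone (2001), Press and Dyson (2012) and Arslantas et al. (2024). Commitment to pricing algorithms is studied by Brown and MacKay (2023) and Arunachaleswaran et al. (2025), and the strategic value of slow learning by Askenazi-Golan et al. (2026). The trigger policies of Section 5 are standard in this tradition. What is new is that their payoff is obtained by a Q-learner.

Algorithms that compete with the best fixed policy in a reactive environment were designed by de Farias and Megiddo (2006) and Arora et al. (2012). They deliberately hold a policy fixed over long phases. For Q-learning with decreasing step sizes in non-Markov environments, Singh et al. (1994) and Kara and Yüksel (2023) prove convergence to a fixed point whose greedy policy need not be the best one.

The language of aspirations comes from Karandikar et al. (1998). From Conjeaud's analysis of greedy play I borrow two observations: the second-highest Q-value cannot rise, and summing the updates relates payoffs to Q-values.

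## 3 The model

### 3.1 The environment

Player $A$ has a set $\mathcal A$ of $K\ge2$ actions. The rest of the world, including the internal variables of all rival algorithms, is a *configuration* $z_t$ in an arbitrary measurable space. Player $A$ observes only a *state* $s_t=s(z_t)$ in a finite set $S$. After it selects $a_t$, a payoff $r_t\in[0,1]$ and the next configuration are drawn from a law that depends on $(z_t,a_t)$.

**Assumption 1.** There are $\ell\ge1$ and $p>0$ such that, from every configuration and however $A$ plays, $\{s_1,\dots,s_\ell\}=S$ with probability at least $p$.

**Example 1 (no memory).** There is one state, as in Conjeaud (2023). The assumption always holds.

**Example 2 (monitoring the rivals).** The state lists the rivals' last $L$ actions, and possibly the date modulo an integer. The assumption holds if every action profile of the rivals always has conditional probability bounded away from zero. This is the case for $\varepsilon$-greedy rivals.

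**Example 3 (full memory).** The state lists the last $L$ executed action profiles, as in Calvano et al. (2020). The rivals are as in Example 2. With an arbitrarily small probability $\kappa>0$, a tremble replaces the action that $A$ selected by a uniform draw. The algorithm updates the action it selected.

In the last two examples, a fixed sequence of actions that runs through all states occurs with probability bounded below.

### 3.2 Q-learning

**Update rule.** Fix $\alpha\in(0,1)$ and $\gamma\in[0,1)$. Write $\theta=1-\gamma$ and $V_t(s)=\max_aQ_t(s,a)$. Only the selected entry changes:
$$Q_{t+1}(s_t,a_t)=(1-\alpha)Q_t(s_t,a_t)+\alpha\,[r_t+\gamma V_t(s_{t+1})].$$
The bracket is the *target*. I call $\rho_t=\theta V_t(s_{t+1})$ the *aspiration*.

**Exploration policy.** With probability $\varepsilon$, independently of the past, the algorithm explores and selects a uniform action. Otherwise it selects a *greedy* action, that is, a maximizer of $Q_t(s_t,\cdot)$. Ties are broken by any fixed rule, possibly random.

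**Initial conditions.** Initial Q-values are arbitrary in $[0,1/\theta]$. The update rule preserves this interval.

**Payoffs.** The long-run payoff is $\Pi=\liminf_T\frac1T\sum_{t<T}r_t$. The algorithm *secures* $x$ if, for some $T$, $\frac1T\mathbb E\sum_{t<T}r_t\ge x$ from every $(z_0,Q_0)$. The strong law for bounded martingale differences then gives $\Pi\ge x$ almost surely.

**Definition 1.** A statement holds for every *sufficiently patient* algorithm if there is $\varepsilon_0>0$ such that it holds whenever
$$0<\varepsilon\le\varepsilon_0,\qquad 0<1-\gamma\le\varepsilon^{\log(1/\varepsilon)}.$$

### 3.3 The value of commitment

A *policy* is a map $\sigma:S\to\mathcal A$. Let $\mathbb E^\sigma_z$ denote expectation when $A$ always follows $\sigma$ from configuration $z$. Define
$$\underline g=\max_\sigma\liminf_n\inf_z\frac1n\mathbb E^\sigma_z\sum_{t<n}r_t,\qquad \bar g=\max_\sigma\limsup_n\sup_z\frac1n\mathbb E^\sigma_z\sum_{t<n}r_t .$$
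These are the values of the best commitment from the worst and from the best starting point. Both include the rivals' reaction to the commitment. They coincide if the average payoff of each policy converges, uniformly in $z$, to a constant.

## 4 Commitment by a Q-learner

**Theorem 1.** *Let Assumption 1 hold, and fix $\alpha\in(0,1)$ and $\eta>0$. Every sufficiently patient algorithm secures*
$$\underline g-\frac{K}{(1-\alpha)^2}\,(\bar g-\underline g+3\alpha)-\eta .$$
*The term $3\alpha$ can be dropped if $|S|=1$, or if $s_{t+1}\neq s_t$ always.*

The error does not depend on the number of states, which will allow me to take the memory long.

The term in $\alpha$ appears because Q-learning underweights the periods in which the state repeats. Put
$$w_t=1-\alpha\mathbf 1\{s_{t+1}=s_t\}.$$

**Lemma 1.** *(i) Let $U_t:S\to\mathbb R$ change only at $s_t$, according to*
$$U_{t+1}(s_t)=(1-\alpha)U_t(s_t)+\alpha[r_t+\gamma U_t(s_{t+1})].$$
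*Then $\Psi_t=\sum_sU_t(s)-\alpha U_t(s_t)$ satisfies*
$$\Psi_{t+1}-\Psi_t=\alpha w_t\,(r_t-\theta U_t(s_{t+1})).$$
*(ii) For Q-learning, $\Phi_t=\sum_{s,a}Q_t(s,a)-\alpha V_t(s_t)$ satisfies*
$$\Phi_{t+1}-\Phi_t\le\alpha w_t(r_t-\rho_t)+\frac{2\alpha}{\theta}\mathbf 1\{a_t\text{ is not greedy}\}.$$

I therefore work with weighted payoffs. For the rest of this section, fix $c_-\le c_+$ such that:

**(L)** for some policy $\sigma$ and some $n$, $\ \inf_z\mathbb E_z^\sigma\sum_{t<n}w_t(r_t-c_-)>0$;

**(U)** for every policy $\sigma'$ there is an $n$ with $\ \sup_z\mathbb E_z^{\sigma'}\sum_{t<n}w_t(r_t-c_+)<0$.

Let $M_t$ and $m_t$ be the largest and smallest entries of $Q_t$. Set
$$\Lambda=\log(1/\varepsilon),\qquad h=\lceil\varepsilon^{-2}\rceil,\qquad H=\lceil\exp(\Lambda^{3/2})\rceil .$$
Call the table *flat* if $M_t-m_t\le\Lambda^3$. The first step is that a flat table can lock onto $\sigma$.

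**Proposition 1.** *Let $\varepsilon$ be small. Suppose that $Q_0$ is flat and $\theta(m_0+2H)\le c_-$. From every configuration, with probability at least $\exp(-\Lambda^{5/4})$,*
$$m_t>m_0-h\ \text{ for all }t\le H,\qquad m_H\ge m_0+\varepsilon H .$$

The gain $\varepsilon H$ is much larger than the inverse of its probability. Moreover, a table that is not flat will, with high probability, soon become flat or see its minimum rise. Hence $m_t$ drifts upward while the aspiration is below $c_-$. Write $e_t=(c_--\theta m_t)^+$ for the shortfall.

**Proposition 2.** *For $\varepsilon$ small, every $\gamma$ and every initial condition,*
$$\frac1T\sum_{t<T}\mathbb E\,e_t\le3\theta H^3+\frac{2H}{\theta T}.$$

A high aspiration does not by itself imply a high payoff, because exploration also lifts Q-values. The last step uses (U). Payoffs below the aspiration pull the top of the table down, and no policy can push it back up quickly.

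**Proposition 3.** *Let $\eta>0$. For every sufficiently patient algorithm there is a $T$ such that, from every initial condition,*
$$\frac1T\,\mathbb E\sum_{t<T}w_t(r_t-c_-)\ge-\frac{K}{1-\alpha}(c_+-c_-)-\eta .$$

**Proof of Theorem 1.** For $c\in[0,1]$, the quantities $w_t(r_t-c)$ and $r_t-c$ differ by at most $\alpha$. Also, (L) is trivial for $c_-<0$ and (U) is trivial for $c_+>1$. So for any $\eta'>0$ we may take $c_-=\underline g-\alpha-\eta'$ and $c_+=\bar g+\alpha+\eta'$.

Since $r_t-c_-\ge w_t(r_t-c_-)-\alpha$, Proposition 3 with $\eta'$ small shows that the algorithm secures
$$\underline g-2\alpha-\frac K{1-\alpha}(\bar g-\underline g+2\alpha)-\eta.$$
This implies the stated bound because $K\ge2$. In the two special cases $w_t$ is a constant, equal to $1-\alpha$ or to $1$. We then take $c_-=\underline g-\eta'$ and $c_+=\bar g+\eta'$, and divide by that constant. ∎

## 5 Collusion

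### 5.1 Two Q-learners

Consider a finite game with payoffs $u_A,u_B:\mathcal A\times\mathcal B\to[0,1]$, where $|\mathcal B|\ge2$. Let $X$ be the convex hull of its payoff pairs, and define
$$v=\min_a\max_bu_B(a,b),\qquad F(x)=\max\{x_A:(x_A,x_B)\in X,\ x_B\ge x\}.$$
Assume that some profile gives $B$ more than $v$.

Player $B$ uses Q-learning with parameters $(\alpha_B,\gamma_B,\varepsilon_B)$, and its state is the last $L$ executed profiles. The state of $A$ is either the last $L$ actions of $B$, or the state of Example 3.

**Theorem 2.** *(i) Fix $\eta>0$ and $\alpha_B\in(0,1)$. Choose successively $\alpha$ small enough, $L$ large enough, $\gamma_B$ close enough to one, $\varepsilon_B>0$ small enough and, in Example 3, $\kappa>0$ small enough. Then every sufficiently patient algorithm of $A$ secures $F(v)-\eta$.*

*(ii) Suppose that some action of $B$ pays at least $v$ against every action of $A$. For all parameters with $\varepsilon,\varepsilon_B>0$, almost surely,*
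$$\Pi_B\ge v-\alpha_B(v-\min u_B)-\frac{2\varepsilon_B}{1-\gamma_B}.$$

The hypothesis of (ii) holds in all the social dilemmas of Conjeaud (2023), where $v$ is the competitive payoff. When $\alpha_B$ is also small, the two parts determine $\Pi_A$ up to a small error and make the outcome approximately weakly Pareto efficient. Among the payoffs allowed by the folk theorem, learning selects the best one for the more patient algorithm.

### 5.2 Bertrand duopoly

One period of memory and ordinary learning rates already give substantial collusion. Take the logit duopoly of Calvano et al. (2020), in which a firm charging $p$ against $p'$ earns
$$u(p,p')=\frac{(p-1)\,e^{4(2-p)}}{1+e^{4(2-p)}+e^{4(2-p')}}.$$
Use fifteen equally spaced prices, from the Nash price $p_1$ to the monopoly price $p_{15}$. The corresponding profits per firm are $\pi^N\approx0.2229$ and $\pi^M\approx0.3375$. The collusion index is
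$$\mathrm{CI}=\frac{\Pi_A+\Pi_B-2\pi^N}{2\pi^M-2\pi^N}.$$

Let $L=1$, $\alpha=\alpha_B=0.15$ and $\gamma_B=0.95$. I need $B$'s optimal actions against each fixed policy to be unique. If necessary, change the marginal cost and $\gamma_B$ by arbitrarily small amounts to ensure this; Appendix B shows that this is possible.

**Proposition 4.** *Let $\varepsilon_B>0$, and then $\kappa$ in Example 3, be small enough. For every sufficiently patient algorithm of $A$ and all initial tables, almost surely,*
$$\Pi_A>0.404,\qquad\Pi_B>0.207,\qquad\mathrm{CI}>0.72 .$$

### 5.3 Equilibria of the two-stage game

Return to memoryless algorithms with fixed learning rates. Let each of two players choose $(\gamma_i,\varepsilon_i)\in[0,1)\times(0,1]$ and receive $\mathbb E\,\Pi_i$. Assume that the stage game has unique best responses $BR_j(a)$. Write $u_i(a,b)$ for the payoff of $i$ from $a$ against $b$, and $\hat u_i(a)$ for its average over $b$.

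**Corollary 1.** *For every $\eta\ge0$, every pure $\eta$-equilibrium satisfies, for both players,*
$$\mathbb E\,\Pi_i\ge\max_a\big[(1-\varepsilon_j)\,u_i(a,BR_j(a))+\varepsilon_j\hat u_i(a)\big]-\eta .$$

*Proof.* Against a constant action $a$, the rival's greedy action becomes $BR_j(a)$ within a bounded expected time (Lemma 4 in Appendix B). So $\underline g$ and $\bar g$ both equal the displayed maximum. By Theorem 1 with $|S|=1$, player $i$ has deviations that secure this value up to any positive error. ∎

Each player thus receives at least its Stackelberg payoff against an exploring follower.

### 5.4 Extension to $N$ players

Let $N\ge2$ firms sell a homogeneous good at prices $p_1<\dots<p_K$, where $p_1$ is marginal cost and $p_K$ is the monopoly price. If the lowest price is $p_k$, the firms charging it share $\pi_k$ equally. Assume that $0=\pi_1<\dots<\pi_K\le1$ and $\pi_{K-1}\ge\pi_K/2$.

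Firms $2,\dots,N$ use memoryless Q-learning. Firm 1 uses Q-learning whose state is its rivals' last $L$ prices and the date modulo $P$.

**Theorem 3.** *Fix $N$, any learning rates in $(0,1)$, and $\eta>0$. There are $P$ and $L$ with the following property. If firms $N,N-1,\dots,1$ are each sufficiently patient, given the parameters of the firms before them in this list, then firm 1 secures $\pi_{K-1}-\eta$.*

Long-run industry profit is then at least $\pi_{K-1}-\eta$, whatever the number of firms and their initial tables.

## 6 Conclusion

A firm can obtain the payoff of an optimal commitment by setting the parameters of a standard algorithm. It need not write a threat into the code, so inspecting the code for threats would not prevent the outcomes of Section 5.

The results have limits. They are asymptotic, and the thresholds given by the proof are far more extreme than the parameters used in simulations. They bound payoffs and do not identify the policy played. They do not cover two identical algorithms, nor a leader that records its own past actions in the complete absence of trembles. Those two cases remain open here.

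## Appendix A. Omitted proofs of Section 4

Constants $C,\beta>0$ may change from line to line. They depend only on the environment, $\alpha$ and $c_\pm$. Throughout, $\varepsilon$ is small and $\sigma$ is the policy in (L). Write
$$\underline V_t=\min_sV_t(s),\qquad D_t=M_t-\underline V_t,\qquad R_t=\min_sQ_t(s,\sigma(s)),\qquad\Delta=\lceil\Lambda^2\rceil .$$
The target equals $V_t(s_{t+1})+r_t-\rho_t$, so it is within $1$ of $V_t(s_{t+1})$. Hence in one period $M_t$ rises by at most $1$, and each of $m_t,\underline V_t,R_t$ falls by at most $1$.

Consider a finite trajectory along which a policy $\sigma'$ is played. Its likelihood under the algorithm, relative to $\mathbb P^{\sigma'}_z$, is the product of the probabilities with which the algorithm selects $\sigma'(s_t)$. This product is at most one. So an upper bound on a probability under $\sigma'$ also bounds the probability that the algorithm follows $\sigma'$ until the event occurs.

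### Proof of Lemma 1

(i) Let $\delta=r_t+\gamma U_t(s_{t+1})-U_t(s_t)$. The sum of the $U_t(s)$ changes by $\alpha\delta$. The other term of $\Psi$ changes by $-\alpha[U_t(s_{t+1})-U_t(s_t)]$ if $s_{t+1}\ne s_t$, and by $-\alpha^2\delta$ otherwise. Both cases give the formula.

(ii) Let $g_t=V_t(s_t)-Q_t(s_t,a_t)\in[0,1/\theta]$. If $s_{t+1}\ne s_t$, the change in $\Phi$ is $\alpha(r_t-\rho_t+g_t)$. If $s_{t+1}=s_t$, we must subtract $\alpha[V_{t+1}(s_t)-V_t(s_t)]$ from this. The last bracket is at least $\alpha(r_t-\rho_t)$ when $a_t$ is greedy, and at least $0$ otherwise. The inequality follows. ∎

### Two auxiliary lemmas

Let $\ell_1=2|S|\ell$. The periods $u,\dots,u+\ell_1-1$ form a *tour* if each of the $2|S|$ successive groups of $\ell$ terms in $s_{u+1},\dots,s_{u+\ell_1}$ contains every state. A tour is *greedy* if all its actions are greedy.

Given the past, a tour has probability at least $p^{2|S|}$. Under the algorithm, a greedy tour has probability at least $q=2^{-\ell_1}p^{2|S|}$. Put $\lambda=\min(\alpha,1-\alpha)^{\ell_1}$.

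**Lemma 2.** *Suppose that, during a tour starting at $u$, the function $f_t:S\to\mathbb R$ changes only at $s_t$, and*
$$f_{t+1}(s_t)\ge(1-\alpha)f_t(s_t)+\alpha f_t(s_{t+1})-1.$$
*Then $\min f_{u+\ell_1}\ge(1-\lambda)\min f_u+\lambda\max f_u-\ell_1$.*

*Proof.* Let $\varphi_u$ be the indicator of one maximizer of $f_u$. Update it by $\varphi_{t+1}(s_t)=(1-\alpha)\varphi_t(s_t)+\alpha\varphi_t(s_{t+1})$. By induction,
$$f_t\ge\min f_u+(\max f_u-\min f_u)\varphi_t-(t-u).$$
During the tour, every positive value of $\varphi_t$ is at least $\lambda$.

The support of $\varphi_t$ never shrinks, and it grows whenever the state moves from outside it to inside it. If it were a constant proper subset of $S$ during two successive groups, the first group would contain a state outside it and the second a state inside it, forcing such a move. So the support is $S$ at the end of the tour. ∎

Taking $f=V$ gives $D_{u+\ell_1}\le(1-\lambda)D_u+2\ell_1$ after a greedy tour. In any period $D$ rises by at most $2$. Therefore
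$$\mathbb E D_t\le C+(1-q\lambda)^{\lfloor t/\ell_1\rfloor}/\theta. \tag{1}$$

Call an interval *$y$-mixed* if every $y$ consecutive periods in it contain a greedy tour. An interval of $n$ periods fails to be $y$-mixed with conditional probability at most $Cne^{-\beta y}$. Over $y$ periods containing a greedy tour, $D$ becomes at most $(1-\lambda)D+2y$. So throughout a $y$-mixed interval starting at $u$,
$$D_t\le D_u+4y/\lambda. \tag{2}$$

Finally, a given state–action pair is played within $\ell+1$ periods with probability at least $p\varepsilon/K$. So some pair is missed during $n$ periods with probability at most $Ce^{-\beta\varepsilon n}$.

**Lemma 3.** *There is $\mu\in(0,1]$ such that, from every configuration and for every $x\ge0$, each of the following holds with probability at least $1-Ce^{-\beta x}$.*

*(i) When any given policy is played, $\sum_{t<k}w_t(r_t-c_+)\le x$ for all $k$.*

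*(ii) When $\sigma$ is played and $\theta(R_0+n)\le c_-$, we have $R_k\ge R_0+\mu k-x$ for all $k\le n$.*

*Proof.* (i) By (U), the sums over successive blocks of a fixed length are bounded, and their conditional means are below a negative constant. For small $\beta$, the process $\exp(\beta\sum w_t(r_t-c_+))$ is then a supermartingale along blocks. Apply the maximal inequality.

(ii) The same argument, using (L), gives a constant $\mu'>0$ such that $\sum_{t<k}w_t(r_t-c_-)\ge\mu'k-x$ for all $k$, except with probability $Ce^{-\beta x}$.

Start the process of Lemma 1(i) at $U_0\equiv R_0$. By induction, $Q_k(s,\sigma(s))\ge U_k(s)$ and $U_k\le R_0+k$. In particular $\theta U_k\le c_-$ for $k\le n$. Since $\Psi_k/(|S|-\alpha)$ is a weighted average of the $U_k(s)$,
$$(|S|-\alpha)(\max U_k-R_0)\ge\alpha\sum_{t<k}w_t(r_t-c_-).$$
So for some $\mu\in(0,1]$ we have $\max U_k\ge R_0+2\mu k-x/2$ for all $k\le n$, except with probability $Ce^{-\beta x}$.

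The proof of (2) also applies to $\max U-\min U$, with ordinary tours. This spread starts at zero. At time $k$ it therefore exceeds $\mu k+x/2$ with probability at most $Cke^{-\beta(k+x)}$. Summing over $k$ completes the proof. ∎

### Proof of Proposition 1

Let $W_t$ be the largest entry $Q_t(s,a)$ with $a\ne\sigma(s)$, and let $G_t=R_t-W_t$. If $G_t>0$, then $\sigma$ is the only greedy policy. While $\sigma$ is played, $W_t$ is constant. Put $\tau=\lceil\varepsilon^{-1/2}\rceil$ and $J=\lceil\Lambda^{2/3}\rceil$.

*Step 1: installing $\sigma$.* Suppose that $\sigma$ is played during two successive tours starting at $u$, and that $G_u<0$. Some state $s^\circ$ has $V_t(s^\circ)\ge W_u$ throughout.

The first tour contains a move into $s^\circ$. It gives the updated entry a weight $\alpha$ on a target of at least $W_u-1$. Each later update multiplies that weight by $1-\alpha$. So after the first tour, one entry $Q(s,\sigma(s))$ is at least $R_u+\alpha\lambda(W_u-R_u)-\ell_1$, and all such entries are at least $R_u-\ell_1$. Apply Lemma 2 to $f=Q(\cdot,\sigma(\cdot))$ in the second tour. With $G^-=\max(-G,0)$, this gives
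$$G^-_{u+2\ell_1}\le(1-\alpha\lambda^2)\,G^-_u+2\ell_1 .$$
This also holds when $G_u\ge0$. Flatness gives $G_0\ge-\Lambda^3$. Hence $n_1=O(\log\Lambda)$ periods of successive tours under $\sigma$ yield $G_{n_1}\ge-C$.

Let $t_0=n_1+\tau$, and let $x_0$ be a large constant. Consider the trajectories under $\sigma$ on which:

- the first $n_1$ periods are successive tours;
- $R_{n_1+k}\ge R_{n_1}+\mu k-x_0$ for all $k\le\tau$;
- every $\Delta$ consecutive periods of $[n_1,t_0)$ contain a tour.

Lemma 3(ii) applies at any time $u\le H$, with horizon $H-u$, because $R_u+H-u\le M_0+H\le m_0+2H$. So these trajectories have probability at least $e^{-Cn_1}$ under $\sigma$.

On them, $G_t>0$ for $n_1+C\le t\le t_0$. The algorithm selects $\sigma(s_t)$ with probability at least $\varepsilon/K$ before time $n_1+C$, and at least $1-\varepsilon$ afterwards. It therefore produces such a trajectory with probability at least $\exp(-C\Lambda\log\Lambda)$. In that event, using (2),
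$$G_{t_0}\ge\mu\tau/2,\qquad D_{t_0}\le2\Lambda^3 .$$

*Step 2: $\sigma$ stays in place.* Conditionally on the past at $t_0$, the following events hold together with probability tending to one:

(a) $[t_0,H)$ is $\Delta$-mixed, so that $D_t\le3\Lambda^3$ there;

(b) no $\tau$ consecutive periods of $[t_0,H)$ contain more than $J$ explorations;

(c) whenever $\sigma$ is played throughout $[u,u+k)\subset[t_0,H)$, we have $R_{u+k}\ge R_u+\mu k-\Delta$;

(d) every state–action pair is played in $[H/2,H)$.

Indeed, (a) and (c) fail with probability at most $CHe^{-\beta\Delta}$, (b) with probability at most $H(\tau\varepsilon)^J$, and (d) with probability at most $Ce^{-\beta\varepsilon H}$.

Assume (a)–(d). As long as $G$ is positive, a stretch of $k$ periods without exploration increases it by at least $\mu k-\Delta$. An exploration gives
$$G_{t+1}\ge(1-\alpha)G_t-4\Lambda^3 .$$
To see this, note that if $\sigma(s_t)$ is selected, $R$ falls by at most $1$. Otherwise the updated entry becomes at most $(1-\alpha)W_t+\alpha(M_t+1)$, and $M_t=R_t+D_t$.

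Suppose that $t\le H$ is the first time after $t_0$ with $G_t\le0$. If $t\le t_0+\tau$, at most $J$ explorations have acted on the initial gap $\mu\tau/2$. If $t>t_0+\tau$, the preceding $\tau$ periods contain a stretch of at least $(\tau-J)/(J+1)$ periods without exploration, followed by at most $J$ explorations. In both cases
$$G_t\ge(1-\alpha)^J\mu\,\frac{\tau-J}{J+1}-4(2J+1)\Lambda^3 .$$
The first term is $\varepsilon^{-1/2+o(1)}$, so the right side is positive. This contradiction shows that $G_t>0$ on $[t_0,H]$.

*Step 3: the whole table rises.* We have $R_{t_0}\ge m_{t_0}\ge m_0-2\tau$. By (b), at most $J(1+(t-t_0)/\tau)$ explorations occur in $[t_0,t)$. Together with (c), this gives
$$R_t\ge m_0-3\tau+\mu(t-t_0)/2\qquad(t_0\le t\le H).$$
Every target is at least $R_t-1$. So no entry falls below $m_0-4\tau$, which exceeds $m_0-h$. By (d), at time $H$ every entry is at least
$$m_0-4\tau+\alpha\mu(H/2-t_0)/2\ge m_0+\varepsilon H .$$
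Finally, $\frac12\exp(-C\Lambda\log\Lambda)\ge\exp(-\Lambda^{5/4})$ for small $\varepsilon$. ∎

### Proof of Proposition 2

*Claim.* Suppose that $[u,u+h)$ is $\Delta$-mixed and that every pair is played in $[u+\Delta,u+h)$. Then either the table is flat at some time in $[u,u+h]$, or $m_{u+h}\ge m_u+1$.

To prove this, suppose first that some $t\in[u+\Delta,u+h]$ has $\underline V_t\le m_u+3\Delta/\alpha$, and take the first such $t$. All entries remain at least $m_u-\Delta$ on $[u,t]$, because the targets in $[u+\Delta,t)$ exceed $m_u$. A greedy tour starting at some $u'$ lies within $[t-\Delta,t)$. By Lemma 2,
$$\underline V_t\ge\underline V_{u'}+\lambda D_{u'}-\Delta\ge m_u-2\Delta+\lambda D_{u'} .$$
Hence $D_{u'}\le C\Delta$, and so $D_t\le C\Delta$. It follows that $M_t-m_t=D_t+\underline V_t-m_t\le C\Delta\le\Lambda^3$.

If there is no such $t$, all targets in $[u+\Delta,u+h)$ exceed $m_u+3\Delta/\alpha-1$. Every entry then ends at or above
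$$(1-\alpha)(m_u-\Delta)+\alpha(m_u+3\Delta/\alpha-1)\ge m_u+1.$$
This proves the claim. Its hypotheses fail with conditional probability at most $Che^{-\beta\Delta}+Ce^{-\beta\varepsilon h}=o(1/h)$.

Now divide time into *rounds*. A round starting at $u$ waits for the first $t\in[u,u+h]$ at which $m_t\ge m_u+1$ or the table is flat.

- If there is no such $t$, the round ends at $u+h$.
- If $m_t\ge m_u+1$, it ends at $t$.
- Otherwise it continues until $m$ is at most $m_t-h$, or until time $t+H$, whichever comes first.

A round lasts between $1$ and $2H$ periods, and during it $m$ stays above $m_u-3h$. Let $\xi$ be the minimum of $H$ and the change in $m$ over the round, so that $|\xi|\le H$.

Let $Y=c_-/\theta-3H$, and suppose $m_u<Y$. The first case has probability $o(1/h)$. In the second, $\xi\ge1$. In the third, Proposition 1 applies at time $t$, and the conditional mean of $\xi$ is at least $\exp(-\Lambda^{5/4})\varepsilon H-3h\ge1$. So $\xi$ has conditional mean at least $1/2$ given the past at $u$.

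Let $X_j$ be the value of $(Y-m)^+$ at the start of round $j$. If $X_j>0$, then $X_{j+1}\le|X_j-\xi|$. If $X_j=0$, then $X_{j+1}\le H$. In both cases
$$\mathbb E[X_{j+1}^2\mid\text{past}]\le X_j^2-X_j+H^2 .$$
Summing gives $\sum_{j<T}\mathbb EX_j\le\theta^{-2}+H^2T$.

The first $T$ periods belong to the first $T$ rounds, and $e_t\le\theta(X_j+4H)$ during round $j$. Therefore
$$\sum_{t<T}\mathbb Ee_t\le2H\theta(\theta^{-2}+H^2T)+4\theta HT,$$
which gives the result. ∎

### Proof of Proposition 3

Fix a large integer $y$, and cut time into windows of $n=y^2$ periods. A window $[u,u+n)$ is *good* if:

- it contains no exploration and is $y$-mixed;
- $D_u\le y$;
- $\sum w_t(r_t-c_+)\le y$ on every subinterval during which a single policy is played.

Apply Lemma 3(i) to each starting time and each of the finitely many policies. The probability that the window is not good is then at most
$$n\varepsilon+\mathbb ED_u/y+Cne^{-\beta y}. \tag{3}$$
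In a good window, (2) gives $D_t\le d$, where $d=5y/\lambda$.

Let $M_*=\min_{u\le t\le u+n}M_t$, attained at time $t_*$. Put $\Gamma^-=M_u-M_*$ and $\Gamma^+=M_{u+n}-M_*$. In every window $\Gamma^+\le n$.

*The top of the table rises slowly.* Take a good window with $\Gamma^+>d$. Let $t'$ be the smallest time such that $M_t>M_*+d$ on $[t',u+n]$. Then $t'>t_*$ and $M_{t'}\le M_*+d+1$.

Under greedy play, the second-highest entry at each state cannot rise. It is therefore at most $M_*$ from time $t_*$ on. On $[t',u+n]$ we also have $\underline V_t>M_*$. So each state has exactly one entry above $M_*$. It is always the same entry, since the others are not updated.

Thus a single policy is played on $[t',u+n)$, and $V$ follows the recursion of Lemma 1(i) there. Since $\rho_t\ge c_--e_t$,
$$(|S|-\alpha)(M_{u+n}-d-M_{t'})\le\alpha\sum_{t=t'}^{u+n-1}w_t(r_t-\rho_t)\le\alpha\Big[y+n(c_+-c_-)+\sum_{t=u}^{u+n-1}e_t\Big].$$
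Hence in every good window, with the sum taken over the window,
$$\Gamma^+\le\frac{\alpha}{|S|-\alpha}\Big[n(c_+-c_-)+\sum e_t\Big]+Cy. \tag{4}$$

*Low payoffs pull the top down.* In a good window, each entry that is updated starts at or below $M_u$. It ends at or above $M_*-d-1$, because it is greedy when last updated. Also,
$$V_{u+n}(s_{u+n})-V_u(s_u)\le\Gamma^+-\Gamma^-+d.$$
Lemma 1(ii) then gives
$$\alpha\sum w_t(r_t-\rho_t)\ge\Phi_{u+n}-\Phi_u\ge-(|S|K-\alpha)\Gamma^--\alpha\Gamma^+-Cy. \tag{5}$$
In any other window the left side is at least $-n$.

*Summation.* Let $T$ be a multiple of $n$. Over the windows before $T$,
$$\sum\Gamma^--\sum\Gamma^+=M_0-M_T\le1/\theta.$$
Combine this with (4) and (5). Use also $w_t(r_t-c_-)\ge w_t(r_t-\rho_t)-e_t$ and $|S|/(|S|-\alpha)\le1/(1-\alpha)$. If $\chi$ is the expected fraction of windows that are not good, we obtain
$$\frac1T\mathbb E\sum_{t<T}w_t(r_t-c_-)\ge-\frac{K(c_+-c_-)}{1-\alpha}-C\Big[\frac1y+\chi+\frac1T\sum_{t<T}\mathbb Ee_t+\frac1{\theta T}\Big].$$

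Choose $y$ large, then $\varepsilon$ small, then $T$ large. By (1) and (3), $\chi$ becomes arbitrarily small. Definition 1 gives $\theta\le e^{-\Lambda^2}$, so $\theta H^3\to0$, and Proposition 2 controls the average of $e_t$. All these bounds are uniform in the initial condition. ∎

## Appendix B. Omitted proofs of Section 5

Trembles change the law of $n$ periods of play by at most $n\kappa$ in total variation. By the Markov property of configurations, a bound on $n$-period expected averages that is uniform in $z$ extends to long-run averages. So (L), (U), strict lower bounds on $\underline g$ and strict upper bounds on $\bar g$ persist for small $\kappa$ once they hold for $\kappa=0$. I therefore set $\kappa=0$ whenever $A$ follows a fixed policy.

Player $B$ then faces a finite deterministic decision problem. Let $Q^*$ and $V^*$ be its optimal values.

**Lemma 4.** *Let $\varepsilon_B>0$, and let $A$ follow a fixed policy. After a random time whose expectation is bounded uniformly over initial conditions, play remains in a closed communicating class of states, and every greedy action of $B$ there is optimal.*

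*Proof.* Since $B$ explores, play enters such a class in bounded expected time. Within the class, all state–action pairs are updated in bounded expected time. The maximal error $|Q^B-Q^*|$ on the class never increases, and each complete sweep multiplies it by at most $1-\alpha_B(1-\gamma_B)$. A bounded number of sweeps makes it smaller than half of every positive gap $V^*(s)-Q^*(s,b)$. ∎

### Proof of Theorem 2

*Upper value.* Against any policy, $B$ can best respond in every period, so $(1-\gamma_B)V^*\ge v$. Write $s_t$ for the state of $B$. After the time given by Lemma 4, the payoff of $B$ is
$$Q^*(s_t,b_t)-\gamma_BV^*(s_{t+1})\ge v+V^*(s_t)-V^*(s_{t+1})-\frac{\mathbf 1\{B\text{ explores}\}}{1-\gamma_B}.$$
Expected average payoff pairs lie in $X$, and $F$ is continuous. Hence
$$\bar g\le F\big(v-\varepsilon_B/(1-\gamma_B)\big). \tag{6}$$

*Lower value.* Fix $\eta'>0$. There is a cyclic sequence $(a^k,b^k)$ of prime length $P$, with $b^k$ not constant, whose mean payoffs satisfy $x_A>F(v)-\eta'$ and $x_B>v$. To obtain it, mix a maximizer defining $F(v)$ with a profile paying $B$ more than $v$, and approximate the weights. Since $P$ is prime, the $P$ rotations of $(b^k)$ are distinct.

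Take $L$ with $(L-P)(x_B-v)>P+1$. Call a word in $\mathcal B^L$ *compliant* if it equals $(b^{k-L},\dots,b^{k-1})$ for some $k$, which is then unique modulo $P$. Let $\sigma$ play $a^k$ after this word. After any other word, let it play an action that holds $B$ to $v$.

The problem of $B$ is now a walk on $\mathcal B^L$, in which the compliant words form a cycle of mean payoff $x_B$. Every other simple cycle has a lower mean, for the following reasons.

- A stretch of $j$ compliant states pays at most $jx_B+P+1$.
- A deviation at time $t$ has $b_t\ne b_{t-P}$, so at least $L-P$ noncompliant states follow it.
- Each noncompliant state pays at most $v$.

The compliant cycle can be reached in $L$ moves. So $(1-\gamma_B)V^*\ge x_B-o(1)$ everywhere as $\gamma_B\to1$. On a cycle of optimal moves, $(1-\gamma_B)V^*$ is the discounted mean of that cycle. There are finitely many simple cycles, so for $\gamma_B$ near one the compliant cycle is the only one made of optimal moves.

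Consequently, $|\mathcal B|^L$ consecutive optimal moves lead to that cycle. No optimal move leaves it, since optimal play would return to it and create another cycle. By Lemma 4, each exploration of $B$ eventually disturbs only a bounded number of periods. Hence $\underline g\ge x_A-O(\varepsilon_B)$.

Together with (6), this puts both $\underline g$ and $\bar g$ within $2\eta'$ of $F(v)$ when $\varepsilon_B$, and then $\kappa$, are small. Theorem 1, with $\eta'$ and $\alpha$ small relative to $\eta/K$, proves (i).

*Part (ii).* Let $b^\circ$ be an action that guarantees $v$, and consider
$$\Big(\frac{v}{1-\gamma_B}-\min_sQ^B_t(s,b^\circ)\Big)^+.$$
This quantity never increases. It contracts by the factor $1-\alpha_B(1-\gamma_B)$ each time all the entries $(s,b^\circ)$ have been updated. Both players explore, so this happens infinitely often. The aspiration of $B$ therefore has limit inferior at least $v$.

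Sum Lemma 1(ii) for $B$, and recall that $\Phi$ is bounded. Almost surely,
$$\liminf_T\frac1T\sum_{t<T}w^B_t(r^B_t-v)\ge-\frac{2\varepsilon_B}{1-\gamma_B}.$$
Finally, $r_t^B-v\ge w^B_t(r_t^B-v)-\alpha_B(v-\min u_B)$. ∎

### Proof of Proposition 4

*Ties.* Keep the price grid fixed. Demand is strictly decreasing in a firm's own price, so two prices earn the same profit against a given price for at most one marginal cost. Take a cost outside these finitely many values. Two different first actions, each followed by a stationary rule, then give discounted payoffs whose difference is a rational function of $\gamma_B$ that is nonzero at $0$. So optimal actions are unique for all but finitely many $\gamma_B$. The numerical inequalities below are strict and survive small perturbations.

*A common threshold for (L) and (U).* By Lemma 4, play under a fixed policy eventually follows an irreducible finite Markov chain on a closed class. Let $c^*$ be the largest stationary ratio $\mathbb E[wr]/\mathbb E[w]$ over all policies and classes. Then (U) holds for every $c_+>c^*$.

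Condition (L) holds for every $c_-<c^*$. If $A$ observes only the last price of $B$, this is because each policy has a single closed class. In Example 3, change the best policy outside its best class so that it plays its part of a shortest path into that class. That class becomes the only closed one, and the problem of $B$ inside it is unchanged.

*A good commitment.* The first-order conditions give $p_1\approx1.47293$ and $p_{15}\approx1.92498$, so $p_9\approx1.73124$. To five decimals:

| $u(p_1,p_1)$ | $u(p_{15},p_{15})$ | $u(p_9,p_{15})$ | $u(p_{15},p_9)$ | $u(p_{15},p_1)=\min u$ |
|---|---|---|---|---|
| 0.22293 | 0.33749 | 0.40579 | 0.23649 | 0.11798 |

The maximum of $u(\cdot,p')$ over all real prices is $y/4$, where $ye^y=e^3/(1+e^{4(2-p')})$. This maximum is below $0.335$ for $p'=p_9$. It is below $0.412$ for $p'=p_{15}$, and hence for every $p'$ on the grid.

Let $\sigma$ charge $p_9$ if $B$ last charged $p_{15}$, and $p_1$ otherwise. Suppose that $B$ always charges $p_{15}$. A single deviation costs it
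$$0.95\,[u(p_{15},p_9)-u(p_{15},p_1)]>0.112$$
in continuation value. It gains less than $0.099$ against $p_9$, and less than $0.105$ against $p_1$. So $p_{15}$ is the unique optimal action in every state. It follows that $c^*>c$, where $c=0.4057$, when $\varepsilon_B$ is small.

*Payoffs.* Apply Proposition 3 with $c_-$ and $c_+$ close to $c^*$. Writing $\langle\cdot\rangle$ for the expected average over $T$ periods, we get $\langle w(r-c)\rangle\ge0$. Hence
$$(1-\alpha)\langle(c-r)^+\rangle\le\langle(r-c)^+\rangle\le0.412-c,$$
and so $\langle r\rangle\ge c-\alpha\langle(c-r)^+\rangle>0.404$.

The price $p_1$ guarantees $v=\pi^N$ to $B$. Theorem 2(ii) therefore gives $\Pi_B>0.207$ for small $\varepsilon_B$. Finally, $(0.611-2\pi^N)/(2\pi^M-2\pi^N)>0.72$. ∎

### Proof of Theorem 3

Fix $P\ge2$, put $x=\pi_K/(NP)$, and take $L\ge4/x$. Call a period *calm* if all rivals of firm 1 charged $p_K$ in each of the previous $L$ periods. In calm periods, let $\sigma$ charge $p_K$ at dates divisible by $P$, and $p_{K-1}$ at other dates. In all other periods, let it charge $p_1$.

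Suppose that firm 1 follows $\sigma$ for $n$ periods, of which $f$ are not calm. A rival earns nothing in those $f$ periods. It earns at most $xj+2$ in a calm stretch of length $j$. Calm stretches are separated by at least $L$ periods, so there are at most $f/L+1$ of them. Whatever the rivals do, each therefore earns at most
$$x(n-f)+2(f/L+1)\le xn-xf/2+2. \tag{7}$$
A rival price other than $p_K$ makes the next period noncalm. So play differs from the permanently calm path in at most $2f+1$ periods.

I prove the following statement by downward induction on $k=N+1,\dots,2$.

*For every $\delta>0$, if firms $N,\dots,k$ are successively sufficiently patient, firm 1 follows $\sigma$, and firms $2,\dots,k-1$ always charge $p_K$, then $\limsup_n\sup\mathbb Ef/n\le\delta$. The supremum is over all initial conditions.*

For $k=N+1$ we have $f\le L$. Suppose the statement holds for $k+1$ with tolerance $\delta'$. Treat all the other firms as the environment of the memoryless firm $k$. Inequality (7) gives $\bar g\le x$, and the constant price $p_K$ gives $\underline g\ge x-2\delta'$.

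By Theorem 1 with $|S|=1$, a sufficiently patient firm $k$ secures $x-C'\delta'$, where $C'$ depends only on $K$ and on its learning rate. By (7), $\limsup_n\sup\mathbb Ef/n\le2C'\delta'/x$. Taking $\delta'$ small completes the induction.

Now consider firm 1. The case $k=2$ gives $\underline g\ge(1-1/P)\pi_{K-1}-2\delta$. No stage payoff exceeds $\pi_{K-1}$, so $\bar g\le\pi_{K-1}$. Assumption 1 holds by Example 2. The state includes the date modulo $P$, so it never repeats in consecutive periods. Theorem 1 therefore applies without the term $3\alpha$. Taking $P$ large and $\delta$ small proves the result. ∎
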